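\documentclass[11pt]{article}
\usepackage{amsmath,fullpage,amssymb,amsthm,hyperref,enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator\des{des}
\DeclareMathOperator\maj{maj}
\DeclareMathOperator\re{Re}
\newcommand{\qbin}[2]{\begin{bmatrix}{#1}\\ {#2}\end{bmatrix}_q}
\newcommand{\cut}[1]{\langle #1\rangle}

\title{Counting lattice paths by descents and major index:\\ dense zeros and the Neggers conjecture for graded posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
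We answer two questions about the descents of lattice paths in $\Z^3$ that encode the linear extensions of a naturally labeled poset. The first is whether the descent polynomial of a graded poset has only real zeros, a case of the Neggers conjecture that the counterexamples of Br\"and\'en and Stembridge left open. We prove that the zeros of these polynomials are dense in the complex plane, already for graded posets of width three. The second is whether the number of descents must be asymptotically normal when its variance tends to infinity. We give posets of width three for which both the number of descents and the major index have explicit non-Gaussian limits. The constructions add one relation to a series-parallel poset, and the proofs use no computer search.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Background}

Lattice paths in the plane have been counted by descents and major index since the work of MacMahon~\cite{Mac}, and these two statistics remain tractable under many constraints. Krattenthaler and Mohanty~\cite{KM} treated paths in a strip. Elizalde~\cite{E1} found $q$-binomial formulas for the major index of paths that cross a line, or each other, at least a given number of times, and he incorporated descents in~\cite{E2}. At $q=1$, his descent polynomials for a path crossing a line are constant multiples of
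\begin{equation}\label{eq:planar}
\sum_{r}\binom{a}{r-j}\binom{b}{r+j}t^r ,
\end{equation}
a polynomial whose zeros are all real. Real zeros imply that the coefficients are log-concave, and that the statistic is asymptotically normal as soon as its variance tends to infinity~\cite{Bender}.

In higher dimensions and under general constraints one cannot expect such formulas, but one can ask whether these qualitative properties persist. The standard setting for this question is the set of linear extensions of a poset. For a poset of width $d$, these can be viewed as lattice paths confined to a region of $\Z^d$. In 1978, Neggers~\cite{Neg} conjectured that the descent polynomial of every naturally labeled poset has only real zeros, and Stanley later proposed the same for arbitrary labelings (see~\cite{Brenti}). The conjecture of Neggers was proved for disjoint unions of chains by Simion~\cite{Simion}, and for series-parallel posets by Wagner~\cite{Wagner}.

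Both conjectures turned out to be false. Br\"and\'en~\cite{BrCounter} disproved Stanley's version using two chains joined by one relation; in terms of~\eqref{eq:planar}, his example takes $j=0$ and deletes the constant term. Stembridge~\cite{Stem} then found naturally labeled counterexamples of width two by a computer search.

These examples are not graded, and graded posets are the case with the strongest positive evidence. Their descent polynomials are palindromic. Reiner and Welker~\cite{RW} showed that they are $h$-polynomials of simplicial polytopes, and hence unimodal, and Br\"and\'en~\cite{BrSign} showed that they are $\gamma$-nonnegative. Both unimodality and $\gamma$-nonnegativity would follow from real zeros. Whether the zeros are real for graded posets is recorded as an open question in the survey~\cite{BrSurvey}, and we are not aware of an earlier answer.

We show that the answer is negative in the strongest sense: no open subset of $\CC$ is free of zeros, even for graded posets of width three. In particular, zeros occur in the right half-plane and arbitrarily close to the positive real axis. As far as we know, density is new even without the requirement that the posets be graded. We also show that asymptotic normality, the main probabilistic consequence of the conjecture, fails for naturally labeled posets of width three.

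The mechanism comes from pairs of lattice paths with common endpoints. We require one path to lie weakly below the other in a single column. The probability of this event is asymptotically a value of the normal distribution function $\Phi$. A few local modifications to one of the paths make the argument of $\Phi$ an adjustable function of the variable that marks descents, and we steer this argument onto a complex zero of $\Phi$.

Several ideas have precedents. Joining two chains by one relation and passing to a scaling limit is due to Br\"and\'en~\cite{BrCounter}, whose limit is a Bessel function. Zeros of the error function are known to govern those of the partial sums of the exponential series~\cite{Szego,NR}. The statement of our main theorem is modeled on Sokal's theorem about chromatic roots~\cite{Sokal}, although the proofs are unrelated.

\subsection{Basic definitions}\label{sec:basic}

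A \emph{descent} of a word $w=w_1w_2\dots w_m$ of distinct integers is an index $j$ with $w_j>w_{j+1}$. We write $\des(w)$ for the number of descents and $\maj(w)$ for their sum.

A \emph{labeling} of a finite poset $P$ is a bijection from $P$ to $\{1,\dots,|P|\}$, and it is \emph{natural} if it preserves the order. Labelings are natural everywhere except in Section~\ref{sec:planar}. Let $\cL(P)$ be the set of linear extensions of $P$, written as words of labels. The \emph{descent polynomial} of $P$, also called the $P$-Eulerian polynomial, is
$$W_P(t)=\sum_{w\in\cL(P)}t^{\des(w)}.$$
The poset is \emph{graded} if all its maximal chains have the same number of elements. Its \emph{width} is the smallest number of chains into which it can be partitioned.

Given a partition of $P$ into $d$ chains, a linear extension is determined by recording the chain that contains each successive element. This turns it into a lattice path in $\Z^d$ with unit coordinate steps. For two unrelated chains, one of which carries the smaller labels, we get all the planar paths between two points, and descents become valleys.

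We write $C_h$ for the chain with $h$ elements and $P+Q$ for the disjoint union. The ordinal sum $P\oplus Q$ places all of $P$ below all of $Q$, and $P^{\oplus k}$ is the ordinal sum of $k$ copies of $P$. Let $\Omega_P(m)$ be the number of order-preserving maps from $P$ to a chain with $m$ elements. The next result is due to Stanley.

\begin{lemma}[{\cite{StanMem}, \cite[Sec.~3.15]{EC1}}]\label{lem:stanley}
For $|t|<1$,
$$H_P(t):=\sum_{m\ge0}\Omega_P(m+1)\,t^m=\frac{W_P(t)}{(1-t)^{|P|+1}}.$$
In particular, $W_P$ does not depend on the natural labeling. If $P$ is graded and $s=\deg W_P$, then $W_P(t)=t^sW_P(1/t)$.
\end{lemma}

Concatenating linear extensions shows that $W_{P\oplus Q}=W_PW_Q$.

Section~\ref{sec:main} states the main theorems. Section~\ref{sec:ingredients} expresses the descent polynomials of our posets as contour integrals, which are used in Section~\ref{sec:zeros-proofs} to locate zeros. Section~\ref{sec:limit-proofs} derives the limit distributions and does not depend on the previous two sections. Section~\ref{sec:connections} contains related density results, and Section~\ref{sec:further} lists some open questions.

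\section{Main results}\label{sec:main}

\subsection{Zeros of descent polynomials}\label{sec:zeros}

\begin{theorem}\label{thm:dense}
The zeros of the polynomials $W_P(t)$, where $P$ ranges over the naturally labeled graded posets of width at most three, are dense in $\CC$. In particular, the Neggers conjecture is false for graded posets.
\end{theorem}

The posets in the proof are built from the two blocks $D_1=C_1+C_1$ and $D_2=C_2+C_2$, whose descent polynomials are $1+t$ and $1+4t+t^2$. For $a,b\ge0$ with $a+2b\le h$, define the \emph{tower}
$$T_h(a,b)=D_1^{\oplus a}\oplus D_2^{\oplus b}\oplus C_{h-a-2b}.$$
It has width at most two, and all its maximal chains have $h$ elements. For a real number $a$, let $a^+=\max(a,0)$ and $a^-=\max(-a,0)$.

\begin{definition}\label{def:P}
Let $n,a,b\in\Z$ with $|a|+2|b|<n$, and let
$$P^\circ_n(a,b)=\Bigl(T_{n-1}(a^-,b^-)\oplus\{p\}\oplus T_n(a^+,b^+)\Bigr)+C_{2n}.$$
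Denote the elements of the last chain by $y_1<\dots<y_{2n}$. Let $P_n(a,b)$ be the poset generated by the relations of $P^\circ_n(a,b)$ together with $p<y_{n+1}$.
\end{definition}

The signs of $a$ and $b$ determine whether the corresponding blocks go above or below $p$; see Figure~\ref{fig:poset}. Both components of $P_n^\circ(a,b)$ are graded with levels $1,\dots,2n$, and the new relation goes from level $n$ to level $n+1$. Thus $P_n(a,b)$ is graded, and its width is at most three.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.62]
\draw[very thick,red] (-.7,1)--(-.7,2)--(0,3)--(.7,2)--(.7,1);
\draw[very thick,red] (0,3)--(0,4)--(-.7,5)--(0,6)--(.7,5)--(0,4);
\draw[very thick,red] (0,6)--(0,8);
\draw[very thick,blue] (3,1)--(3,8);
\draw[very thick,dashed] (0,4)--(3,5);
\foreach \x/\y in {-.7/1,-.7/2,.7/1,.7/2,0/3,0/4,-.7/5,.7/5,0/6,0/7,0/8} {\fill (\x,\y) circle (.12);}
\foreach \y in {1,...,8} {\fill (3,\y) circle (.12);}
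\draw (-.1,3.9) node[left] {$p$};
\draw (3.1,1) node[right] {$y_1$};
\draw (3.1,5) node[right] {$y_5$};
\draw (3.1,8) node[right] {$y_8$};
\draw (-1,1.5) node[left] {$D_2$};
\draw (-1,5) node[left] {$D_1$};
\end{tikzpicture}
\caption{The poset $P_4(1,-1)$. Deleting the dashed edge gives $P_4^\circ(1,-1)$.}
\label{fig:poset}
\end{figure}

The poset $P_n^\circ(a,b)$ is series-parallel, so its descent polynomial has only real zeros~\cite{Wagner}. The next theorem measures the effect of the extra relation. Let
$$\cU=\{t\in\CC:|t|<1\}\setminus(-1,0],$$
and define, using principal branches on $\cU$,
$$\omega_1(t)=\frac{t^{1/4}}{1+t^{1/2}},\qquad \omega_2(t)=\frac{3t^{1/4}(1+t^{1/2})}{1+4t^{1/2}+t}.$$
We regard the normal distribution function as the entire function
$$\Phi(\zeta)=\frac12+\frac1{\sqrt{2\pi}}\int_0^\zeta e^{-s^2/2}\,ds.$$

\begin{theorem}\label{thm:limit}
Let $\alpha,\beta\in\R$, and let $a_n,b_n$ be integers with $a_n/\sqrt n\to\alpha$ and $b_n/\sqrt n\to\beta$. Then
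\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\frac{W_{P_n(a_n,b_n)}(t)}{W_{P^\circ_n(a_n,b_n)}(t)}=\Phi\bigl(\alpha\,\omega_1(t)+\beta\,\omega_2(t)\bigr),
\end{equation}
uniformly on compact subsets of $\cU$.
\end{theorem}

We will see that, for every non-real $t_0\in\cU$, solving two real linear equations gives $\alpha$ and $\beta$ for which the right-hand side vanishes at $t_0$.

\subsection{Limit distributions}\label{sec:laws}

For even $n\ge2$, let $Q_n$ be the poset obtained from
$$\bigl(C_n\oplus\{p\}\oplus D_1^{\oplus n/2}\bigr)+C_{2n}$$
by adding the relation $p<y_{n+1}$, where again $y_1<\dots<y_{2n}$ is the last chain. This poset has width three and is not graded. We label it naturally, giving the $2n$ largest labels to the elements $y_j$.

\begin{theorem}\label{thm:laws}
Let $w$ be a uniformly random element of $\cL(Q_n)$, and let $Z$ and $Z'$ be independent standard normal variables. As $n\to\infty$ through even values, we have the following two limits in distribution:
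\begin{align}
\frac{\des(w)-\frac98n}{n^{1/2}}&\ \longrightarrow\ \frac{\sqrt{70}\,Z-|Z'|}{16},\label{eq:deslaw}\\
\frac{\maj(w)-\frac{19}8n^2}{n^{3/2}}&\ \longrightarrow\ \frac{5Z-|Z'|}{4}.\label{eq:majlaw}
\end{align}
\end{theorem}

Neither limit is normal, because the third cumulant of $|Z'|$ is not zero. By convergence of types, no other centering and scaling gives a nondegenerate normal limit. For the major index, non-normal limits are familiar in degenerate situations, such as planar paths with a bounded number of north steps. For descents, the Neggers conjecture would have ruled them out whenever the variance tends to infinity. Equation~\eqref{eq:deslaw} therefore also shows that $W_{Q_n}$ has non-real zeros for all large even~$n$.

\section{Proof ingredients: pairs of paths and contour integrals}\label{sec:ingredients}

In this section we fix $n,a,b$ as in Definition~\ref{def:P}, and write $P=P_n(a,b)$ and $P^\circ=P_n^\circ(a,b)$. For $t\in\cU$, let
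\begin{equation}\label{eq:param}
\tau=t^{1/2},\qquad \kappa=\frac{1-\tau}{1+\tau},\qquad \lambda=\kappa^2,\qquad \sigma=1-\lambda .
\end{equation}
Both $\tau$ and $\kappa$ lie in the open right half of the unit disk. Hence $\lambda\in\cU$ and $\re\sigma>0$.

An order-preserving map from $C_{2n}$ to $\{0,\dots,m\}$ lists the heights of the east steps of a lattice path from $(0,0)$ to $(2n,m)$. When $a=b=0$, the series $H_{P^\circ}$ thus counts pairs of paths with common endpoints. The series $H_P$ counts those pairs in which the $n$th east step of the first path is not higher than the $(n+1)$st east step of the second. We cut the pair at these two steps and keep track of the gap between them. The same decomposition works in the presence of blocks.

By Lemma~\ref{lem:stanley},
\begin{equation}\label{eq:tower}
H_{T_h(j,k)}(u)=\frac{\varphi_1(u)^j\varphi_2(u)^k}{(1-u)^{h+1}},
\end{equation}
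where
$$\varphi_1(u)=\frac{1+u}{1-u},\qquad \varphi_2(u)=\frac{1+4u+u^2}{(1-u)^2}=\frac{3\varphi_1(u)^2-1}2 .$$
Write $T^-=T_{n-1}(a^-,b^-)$ and $T^+=T_n(a^+,b^+)$, and define
$$f(z)=H_{T^-}(\tau/z)\,H_{C_n}(\tau z),\qquad g(z)=H_{T^+}(\tau/z)\,H_{C_{n-1}}(\tau z).$$
These rational functions are holomorphic on $\CC\setminus\{0,\tau,1/\tau\}$. Let $f_d$ and $g_d$, for $d\in\Z$, be their Laurent coefficients in the annulus $|\tau|<|z|<1/|\tau|$.

\begin{lemma}\label{lem:integrals}
We have $H_{P^\circ}(t)=I_1$ and $H_P(t)=\frac12(I_0+I_1+I_2)$, where
\begin{align*}
I_0&=\oint f(z)\,\frac{dz}{2\pi iz}\ \oint g(z)\,\frac{dz}{2\pi iz},\qquad\qquad
I_1=\oint f(z)g(z)\,\frac{dz}{2\pi iz},\\
I_2&=\frac12\oint\!\oint\frac{z+z'}{z-z'}\bigl(f(z)g(z')-f(z')g(z)\bigr)\frac{dz}{2\pi iz}\,\frac{dz'}{2\pi iz'},
\end{align*}
and every contour is the positively oriented unit circle.
\end{lemma}

\begin{proof}
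Consider the order-preserving maps $P^\circ\to\{0,\dots,m\}$ that send $p$ to $j$ and $y_{n+1}$ to $k$. With $j'=m-j$ and $k'=m-k$, their number is
$$\Omega_{T^-}(j+1)\,\Omega_{C_n}(k+1)\,\Omega_{T^+}(j'+1)\,\Omega_{C_{n-1}}(k'+1).$$
We have $t^m=\tau^{j+k+j'+k'}$. As $m,j,k$ vary, the only condition on the nonnegative integers $j,k,j',k'$ is that $k'-j'=-(k-j)$. The map preserves the order of $P$ if and only if $k-j\ge0$. Grouping the terms by $d=k-j$ gives the absolutely convergent sums
$$H_{P^\circ}(t)=\sum_{d\in\Z}f_dg_{-d},\qquad H_P(t)=\sum_{d\ge0}f_dg_{-d}.$$
The first sum equals $I_1$, and $I_0=f_0g_0$.

The integrand of $I_2$ has a removable singularity along $z=z'$. We may therefore shrink the $z'$-contour slightly and use the expansion
$$\frac{z+z'}{2(z-z')}=\frac12+\sum_{d\ge1}(z'/z)^d.$$
This yields $I_2=\sum_{d\ge1}(f_dg_{-d}-f_{-d}g_d)$, and so $I_0+I_1+I_2=2H_P(t)$.
\end{proof}

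For non-real $t$, the integrands need not be largest near $z=1$ on the unit circle. We correct this by moving to another circle through $1$ and $-1$, namely
\begin{equation}\label{eq:contour}
z(x)=\frac{1+i\kappa x}{1-i\kappa x},\qquad x\in\R\cup\{\infty\}.
\end{equation}
Define the rational functions
$$K(x)=\frac{1+\lambda x^2}{1+x^2},\quad R_1(x)=\frac{1+i\lambda x}{1+ix},\quad R_2(x)=\frac{3R_1(x)^2-\lambda}{3-\lambda},\quad R_\pm(x)=\frac{1\pm i\kappa x}{1\pm ix},$$
and let
\begin{equation}\label{eq:FG}
F=K^n\,R_1^{a^-}R_2^{b^-}R_-,\qquad G=K^n\,R_1^{a^+}R_2^{b^+}R_+ .
\end{equation}

\begin{lemma}\label{lem:real}
The number $M=\kappa f(1)g(1)/\pi$ is not zero, and
\begin{align}
\frac{I_0}{M}&=\frac\kappa\pi\int_\R\frac{F(x)\,dx}{1+\lambda x^2}\int_\R\frac{G(x)\,dx}{1+\lambda x^2},\label{eq:I0}\\
\frac{I_1}{M}&=\int_\R\frac{F(x)G(x)}{1+\lambda x^2}\,dx,\label{eq:I1}\\
\frac{I_2}{M}&=\frac1{2\pi i}\iint_{\R^2}\frac{1+\lambda xy}{x-y}\cdot\frac{F(x)G(y)-F(y)G(x)}{(1+\lambda x^2)(1+\lambda y^2)}\,dx\,dy.\label{eq:I2}
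\end{align}
\end{lemma}

\begin{proof}
We have $\varphi_1(\tau)=1/\kappa$ and $\varphi_2(\tau)=(3-\lambda)/(2\lambda)$. Neither is zero, so $M\ne0$ by Equation~\eqref{eq:tower}.

Next we justify the change of contour. For $0\le s\le1$, replace $\kappa$ in~\eqref{eq:contour} with $\kappa_s=1-s+s\kappa$. The curve for $s=0$ is the positively oriented unit circle. The curve for a general $s$ meets $\{0,\infty,\tau,1/\tau\}$ only if $i\kappa_sx\in\{\pm1,\pm\kappa\}$ for some real $x$. This is impossible, because both $\kappa_s$ and $\kappa_s/\kappa$ have positive real part. The integrands in Lemma~\ref{lem:integrals} are holomorphic in each variable away from these four points, so each contour may be replaced with~\eqref{eq:contour}.

For $z=z(x)$, direct substitution gives
$$1-\tau z=\frac{1-\tau}{R_-(x)},\qquad 1-\frac\tau z=\frac{1-\tau}{R_+(x)},\qquad \varphi_j(\tau/z)=\varphi_j(\tau)R_j(x)\quad(j=1,2).$$
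Since $R_+R_-=K$, Equation~\eqref{eq:tower} implies that $f(z(x))=f(1)F(x)$ and $g(z(x))=g(1)G(x)$. The three formulas now follow from
\[
\frac{dz}{2\pi iz}=\frac{\kappa\,dx}{\pi(1+\lambda x^2)}
\qquad\text{and}\qquad
\frac{z(x)+z(y)}{z(x)-z(y)}=\frac{1+\lambda xy}{i\kappa(x-y)}.\qedhere
\]
\end{proof}

\section{Proofs for the zeros}\label{sec:zeros-proofs}

We now take $a=a_n$ and $b=b_n$ as in Theorem~\ref{thm:limit}, so that $F$, $G$, $M$ and the $I_j$ depend on $n$. The following bounds allow us to pass to the limit inside the integrals.

\begin{lemma}\label{lem:bounds}
Let $t$ range over a compact subset of $\cU$. There is a constant $C$ such that, for all large $n$ and all real $x\ne y$,
\begin{align}
\frac{|F(x)|+|G(x)|+|F(x)G(x)|}{|1+\lambda x^2|}&\le\frac C{1+nx^2},\label{eq:bound1}\\
\left|\frac{1+\lambda xy}{x-y}\cdot\frac{F(x)G(y)-F(y)G(x)}{(1+\lambda x^2)(1+\lambda y^2)}\right|&\le\frac{C\sqrt n}{(1+nx^2)(1+ny^2)}.\label{eq:bound2}
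\end{align}
\end{lemma}

\begin{proof}
The letters $c$ and $C$ denote positive constants, independent of $n,t,x,y$, which may change from line to line. Let
$$\cut x=\min(|x|,1),\qquad \delta(x,y)=\frac{|x-y|}{\sqrt{(1+x^2)(1+y^2)}}.$$
Since $|\lambda|$ is bounded away from $1$,
\begin{equation}\label{eq:K}
|K(x)|\le1-(1-|\lambda|)\frac{x^2}{1+x^2}\le e^{-c\cut x^2}.
\end{equation}
The value $K(x)$ lies on the segment from $1$ to $\lambda$. These segments stay away from $0$, because $\lambda$ ranges over a compact subset of $\cU$. Hence $|1+\lambda x^2|\ge c(1+x^2)$.

Each $R\in\{R_1,R_2,R_+,R_-\}$ is a polynomial of degree at most two in $1/(1+ix)$ or in $1/(1-ix)$, with bounded coefficients, and $R(0)=1$. Since $|1/(1\pm ix)-1/(1\pm iy)|=\delta(x,y)$, it follows that
\begin{equation}\label{eq:R}
|R(x)-R(y)|\le C\delta(x,y)\qquad\text{and}\qquad|R(x)|\le e^{C\cut x}.
\end{equation}
There are $O(\sqrt n)$ factors of this kind in Equation~\eqref{eq:FG}. By~\eqref{eq:K} and~\eqref{eq:R}, both $|F(x)|$ and $|G(x)|$ are at most $\exp(-cn\cut x^2+C\sqrt n\cut x)$. After decreasing $c$, this is at most $Ce^{-cn\cut x^2}$, and a bound of the same form holds for their product. Separating the cases $|x|\le1$ and $|x|>1$, we see that
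\begin{equation}\label{eq:cauchy}
\frac{e^{-cn\cut x^2}}{1+x^2}\le\frac C{1+nx^2}.
\end{equation}
This proves~\eqref{eq:bound1}.

For~\eqref{eq:bound2}, note that $F(x)G(y)$ and $F(y)G(x)$ have the common factor $K(x)^nK(y)^n$. What remains in each is a product of the same $O(\sqrt n)$ functions $R$, evaluated at $x$ or at $y$. Exchanging the arguments one factor at a time and applying~\eqref{eq:R}, we get
\begin{align*}
|F(x)G(y)-F(y)G(x)|&\le C\sqrt n\,\delta(x,y)\,e^{C\sqrt n(\cut x+\cut y)}\,|K(x)K(y)|^n\\
&\le C\sqrt n\,\delta(x,y)\,e^{-cn\cut x^2}e^{-cn\cut y^2}.
\end{align*}
Finally, $|1+\lambda xy|\le1+|xy|\le\sqrt{(1+x^2)(1+y^2)}$, so $|1+\lambda xy|\,\delta(x,y)\le|x-y|$. Applying~\eqref{eq:cauchy} in each variable completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Fix $t\in\cU$. As $x\to0$,
$$K(x)=1-\sigma x^2+O(x^4),\qquad R_1(x)=1-i\sigma x+O(x^2),\qquad R_2(x)=1-\frac{6i\sigma}{3-\lambda}\,x+O(x^2).$$
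Therefore, for each real $\xi$,
$$F(\xi/\sqrt n)\to e^{-\sigma\xi^2-i\mu_-\xi},\qquad G(\xi/\sqrt n)\to e^{-\sigma\xi^2-i\mu_+\xi},\qquad\text{where }\mu_\pm=\sigma\left(\alpha^\pm+\frac{6\beta^\pm}{3-\lambda}\right).$$
Let $\mu=\mu_++\mu_-$ and $\nu=(\mu_+-\mu_-)/2$. Substitute $x=\xi/\sqrt n$ and $y=\eta/\sqrt n$ in Lemma~\ref{lem:real}. By Lemma~\ref{lem:bounds}, the resulting integrands for $\sqrt n\,I_1/M$ and $\sqrt n\,I_2/M$ are dominated by $C/(1+\xi^2)$ and $C/((1+\xi^2)(1+\eta^2))$, respectively.

Each of the two integrals in Equation~\eqref{eq:I0} is $O(n^{-1/2})$, so $\sqrt n\,I_0/M\to0$. Equation~\eqref{eq:I1} gives
$$\frac{\sqrt n\,I_1}M\to\int_\R e^{-2\sigma\xi^2-i\mu\xi}\,d\xi=\sqrt{\frac\pi{2\sigma}}\;e^{-\mu^2/(8\sigma)}=:J,$$
and $J\ne0$. From Equation~\eqref{eq:I2}, with the change of variables $r=\xi+\eta$ and $s=\xi-\eta$, we obtain
\begin{align*}
\frac{\sqrt n\,I_2}M&\to\frac1{2\pi i}\iint_{\R^2}e^{-\sigma(\xi^2+\eta^2)}\,\frac{e^{-i\mu_-\xi-i\mu_+\eta}-e^{-i\mu_-\eta-i\mu_+\xi}}{\xi-\eta}\,d\xi\,d\eta\\
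&=\frac1{2\pi}\int_\R e^{-\sigma r^2/2-i\mu r/2}\,dr\int_\R e^{-\sigma s^2/2}\,\frac{\sin\nu s}s\,ds .
\end{align*}
The integral over $r$ equals $2J$. The integral over $s$ is an entire function of $\nu$ that vanishes at $0$ and has derivative $\sqrt{2\pi/\sigma}\,e^{-\nu^2/(2\sigma)}$, so it equals $\pi\bigl(2\Phi(\nu/\sqrt\sigma)-1\bigr)$. By Lemma~\ref{lem:integrals}, we conclude that
\begin{equation}\label{eq:twolimits}
\frac{\sqrt n}M\,H_{P^\circ}(t)\to J,\qquad \frac{\sqrt n}M\,H_P(t)\to J\,\Phi\!\left(\frac\nu{\sqrt\sigma}\right).
\end{equation}

The left-hand sides are holomorphic functions of $t\in\cU$, and Lemma~\ref{lem:bounds} shows that they are uniformly bounded on compact sets. By Vitali's theorem, both limits are uniform on compact sets. In particular, on a given compact set, $H_{P^\circ}$ has no zeros for large $n$. Since $|P|=|P^\circ|$, we have $W_P/W_{P^\circ}=H_P/H_{P^\circ}$, and this quotient converges to $\Phi(\nu/\sqrt\sigma)$ uniformly on compact sets.

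It remains to identify the argument of $\Phi$. Equation~\eqref{eq:param} gives $\sigma=4\tau/(1+\tau)^2$ and $3-\lambda=2(1+4\tau+\tau^2)/(1+\tau)^2$. Thus
\begin{equation}\label{eq:omega}
\omega_1(t)=\frac{\sqrt\sigma}2,\qquad \omega_2(t)=\frac6{3-\lambda}\,\omega_1(t)
\end{equation}
for $0<t<1$, and hence on all of $\cU$ by analytic continuation. It follows that
\[
\frac{\nu}{\sqrt\sigma}=\frac{\sqrt\sigma}2\left(\alpha+\frac{6\beta}{3-\lambda}\right)=\alpha\,\omega_1(t)+\beta\,\omega_2(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
The function $\Phi$ has a zero $\zeta_0\in\CC$. Indeed, since $\Phi(\zeta)+\Phi(-\zeta)=1$, if $\Phi$ omitted the value $0$ it would also omit the value $1$, contradicting Picard's theorem.

Let $t_0\in\cU$ be non-real. The corresponding numbers $\tau$ and $\kappa$ are non-real, and since $\re\kappa>0$, so is $\lambda=\kappa^2$. By Equation~\eqref{eq:omega}, $\omega_1(t_0)\ne0$ and $\omega_2(t_0)/\omega_1(t_0)\notin\R$. Hence there are real numbers $\alpha,\beta$ with
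$$\alpha\,\omega_1(t_0)+\beta\,\omega_2(t_0)=\zeta_0.$$
Let $a_n=\lfloor\alpha\sqrt n\rfloor$ and $b_n=\lfloor\beta\sqrt n\rfloor$. The limit in Equation~\eqref{eq:limit} vanishes at $t_0$. It is not identically zero on the connected set $\cU$, because it is positive for $0<t<1$. By Hurwitz's theorem, every neighborhood of $t_0$ contains a zero of $W_{P_n(a_n,b_n)}$ for all large $n$.

The closure of the set of zeros in the statement therefore contains the closed unit disk. By Lemma~\ref{lem:stanley}, this set of zeros is invariant under $t\mapsto1/t$, so its closure is all of $\CC$.
\end{proof}

\section{Proofs for the limit distributions}\label{sec:limit-proofs}

The proof of Theorem~\ref{thm:laws} uses a special case of Stanley's shuffle theorem. As in the crossing formulas of~\cite{E2}, the answer is a product of two $q$-binomial coefficients and a power of $q$.

\begin{lemma}[\cite{StanMem,Goulden}]\label{lem:shuffle}
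Let $v$ be a word of $n$ distinct letters with $d$ descents, and let $u$ be an increasing word of $k$ other letters. The sum of $q^{\maj(w)}$ over the shuffles $w$ of $v$ and $u$ with $\des(w)=r$ is
$$q^{\maj(v)+r(r-d)}\qbin{n-d}{r-d}\qbin{k+d}{r}.$$
\end{lemma}

We record two consequences for a uniformly random shuffle $w$. First, $\des(w)$ is hypergeometric, with mean and variance
\begin{equation}\label{eq:hyper}
\frac{n(k+d)}{n+k}\qquad\text{and}\qquad\frac{nk(k+d)(n-d)}{(n+k)^2(n+k-1)}.
\end{equation}
It is asymptotically normal when the variance tends to infinity, since its generating polynomial has only real zeros~\cite{Bender}.

Second, let $U(a,b)$ be a random variable whose generating function is proportional to $\qbin{a+b}{a}$, with its mean $ab/2$ subtracted. It has variance $ab(a+b+1)/12$, and it is asymptotically normal as $a,b\to\infty$~\cite{MW}. Conditioned on $\des(w)=r$, the variable $\maj(w)$ is distributed as
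\begin{equation}\label{eq:majcond}
\frac{r(n+k)}2+\left(\maj(v)-\frac{dn}2\right)+U(r-d,\,n-r)+U(r,\,k+d-r),
\end{equation}
where the last two terms are independent.

\begin{proof}[Proof of Theorem~\ref{thm:laws}]
Split $w$ at the letter $p$ as $w=w'p\,w''$. Let $n-\ell$ be the number of elements $y_j$ in $w'$; the relation $p<y_{n+1}$ says that $\ell\ge0$. Let $v$ be the linear extension of $D_1^{\oplus n/2}$ induced by $w$, and let $d=\des(v)$. Then $w'$ is a shuffle of two increasing words of lengths $n$ and $n-\ell$, while $w''$ is a shuffle of $v$ with an increasing word of length $n+\ell$.

Every such pair of shuffles occurs exactly once. Consequently $v$ is uniform and independent of $\ell$, and given $\ell$ and $v$, the shuffles $w'$ and $w''$ are independent and uniform. We reveal the relevant information about $w$ in four steps.

\medskip\noindent\textbf{Step 1: the value of $\ell$.}
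For $0\le k\le n$, the probability that $\ell=k$ is proportional to
$$\frac{\binom{2n-k}n\binom{2n+k}n}{\binom{2n}n^2}=\prod_{j=1}^k\left(1-\frac{n(2j-1)}{(n+j)(2n-j+1)}\right).$$
This product is at most $e^{-k^2/(4n)}$, and it equals $e^{-k^2/(2n)}(1+o(1))$ uniformly for $k=O(\sqrt n)$. Hence $L=\ell/\sqrt n$ converges in distribution to $|Z'|$.

\medskip\noindent\textbf{Step 2: the word $v$.}
The descents of $v$ can only occur at the positions $2j-1$ with $1\le j\le n/2$. Their indicators $\varepsilon_j$ are independent fair bits, and
$$d=\sum_j\varepsilon_j,\qquad\maj(v)-\frac{dn}2=\sum_j\varepsilon_j\left(2j-1-\frac n2\right).$$
The coefficients in the second sum add up to zero, so this sum has mean zero and is uncorrelated with the first. By the Lindeberg central limit theorem,
$$X_1=\frac{d-n/4}{n^{1/2}}\qquad\text{and}\qquad Y_1=\frac{\maj(v)-dn/2}{n^{3/2}}$$
converge jointly to independent centered normal variables with variances $1/8$ and $1/96$.

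\medskip\noindent\textbf{Step 3: the descents of the shuffles.}
Let $r'=\des(w')$ and $r''=\des(w'')$. Let $\sqrt n\,X_2$ and $\sqrt n\,X_3$ be their deviations from their conditional means given $\ell$ and $v$. When $L$ and $X_1$ are bounded, Equation~\eqref{eq:hyper} gives
\begin{equation}\label{eq:rr}
r'=\frac n2+\sqrt n\left(X_2-\frac L4\right)+O(1),\qquad
r''=\frac{5n}8+\sqrt n\left(X_3+\frac{X_1}2+\frac{3L}{16}\right)+O(1).
\end{equation}
It also shows that, conditionally, $X_2$ and $X_3$ converge to independent centered normal variables with variances $1/8$ and $15/128$.

\medskip\noindent\textbf{Step 4: the major indices of the shuffles.}
Define $Y_2$ by
\begin{equation}\label{eq:Y2}
\maj(w')+\maj(w'')=\frac{(2n-\ell)r'+(2n+\ell)r''}2+n^{3/2}(Y_1+Y_2).
\end{equation}
By~\eqref{eq:majcond}, given $\ell,v,r',r''$, the variable $n^{3/2}Y_2$ is distributed as a sum of four independent variables $U(a,b)$. When $L,X_1,X_2,X_3$ are bounded, these have $a\sim b\sim cn$ with $c=\frac12,\frac12,\frac38,\frac58$. Thus $Y_2$ converges conditionally to a centered normal variable with variance
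$$\frac16\left(\frac18+\frac18+\frac{27}{512}+\frac{125}{512}\right)=\frac{35}{384}.$$

\medskip
The conditional limits in Steps~3 and~4 are the same along every sequence of conditions for which the earlier rescaled variables stay bounded. Since those variables are tight, the vector $(L,X_1,X_2,X_3,Y_1,Y_2)$ converges in distribution to a vector with independent coordinates.

At most two descents of $w$ involve the letter $p$. Therefore
$$\des(w)=r'+r''+O(1),\qquad\maj(w)=\maj(w')+\maj(w'')+(2n-\ell)r''+O(n).$$
Substituting~\eqref{eq:rr} and~\eqref{eq:Y2}, and omitting errors that tend to zero in probability, we get
\begin{align*}
\frac{\des(w)-\frac98n}{n^{1/2}}&=\frac{X_1}2+X_2+X_3-\frac L{16},\\
\frac{\maj(w)-\frac{19}8n^2}{n^{3/2}}&=\frac{3X_1}2+X_2+3X_3+Y_1+Y_2-\frac L4.
\end{align*}
The limiting variances of the two Gaussian parts are
$$\frac1{32}+\frac18+\frac{15}{128}=\frac{70}{256}\qquad\text{and}\qquad\frac9{32}+\frac18+\frac{135}{128}+\frac1{96}+\frac{35}{384}=\frac{25}{16}.$$
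This proves~\eqref{eq:deslaw} and~\eqref{eq:majlaw}.
\end{proof}

\section{Connections to other families of polynomials}\label{sec:connections}

\subsection{Polytopes, rings and distributive lattices}

Descent polynomials of graded posets appear in several other forms, and Theorem~\ref{thm:dense} carries over to each of them. For graded $P$ with $s=\deg W_P$, define $\gamma_P$ by $W_P(t)=(1+t)^s\gamma_P\bigl(t/(1+t)^2\bigr)$. Its coefficients are nonnegative~\cite{BrSign}. The \emph{chain polynomial} of a finite lattice counts its chains by their number of elements.

\begin{corollary}\label{cor:dense}
The zeros of each of the following families are dense in $\CC$:
\begin{enumerate}[(a)]
\item the $h^*$-polynomials of Gorenstein order polytopes, which are the $h$-polynomials of Gorenstein Hibi rings;
\item the polynomials $\gamma_P$ of graded posets;
\item the chain polynomials of the lattices of order ideals of graded posets.
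\end{enumerate}
In each case it suffices to use posets of width at most three.
\end{corollary}

\begin{proof}
The order polytope of $P$ has Ehrhart series $H_P$~\cite{StanTwo}. Its Ehrhart ring is the Hibi ring of $P$, which is Gorenstein exactly when $P$ is graded~\cite{Hibi}. This gives~(a). By~\cite[Sec.~3.13]{EC1}, the chain polynomial of the lattice of order ideals of $P$ is $(1+x)^{|P|+1}W_P(x/(1+x))$. Parts~(b) and~(c) follow because the nonconstant rational maps $t\mapsto t/(1+t)^2$ and $t\mapsto t/(1-t)$ send dense sets to dense sets.
\end{proof}

\subsection{Planar paths with arbitrary labelings}\label{sec:planar}

If the labeling need not be natural, as in Stanley's form of the conjecture, then paths in the plane already give density. The argument is short, although it says nothing about natural labelings.

\begin{proposition}\label{prop:planar}
The zeros of the descent polynomials of arbitrarily labeled posets of width two are dense in $\CC$.
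\end{proposition}

\begin{proof}
Fix integers $1\le r<h$ and a real number $c>0$, and let $m=\lfloor cn\rfloor$. Consider the paths with north and east steps from $(0,0)$ to $(m+n,h)$ whose $m$th east step has height at most $r$. They are the linear extensions of a poset $P$ made of two chains joined by one relation. Label the east steps so that the labels increase up to the $m$th step and decrease from there on. Label the north steps increasingly, with larger numbers.

The east steps alone form a word with $n$ descents. All but $O(n^{h-1})$ of the paths have each north step between two east steps. Such a north step adds one descent if it precedes the $m$th east step, and none otherwise. Hence, coefficientwise,
$$\lim_{n\to\infty}\frac{h!}{n^h}\,t^{-n}\,W_P(t)=\sum_{k=0}^r\binom hk(ct)^k.$$
If we set $c=c'/h$ and let $h\to\infty$, the right-hand side tends to $e_r(c't)$, where $e_r(x)=\sum_{k=0}^rx^k/k!$. By Hurwitz's theorem, applied twice, the closure of our set of zeros contains every positive multiple of every zero of every $e_r$. Szeg\H{o}~\cite{Szego} proved that the zeros of $e_r(rx)$ accumulate at every point of the curve $\{x:|xe^{1-x}|=1,\ |x|\le1\}$. This curve surrounds the origin, so the positive multiples of these zeros are dense in $\CC$.
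\end{proof}

\section{Further research}\label{sec:further}

The other question about the Neggers--Stanley conjecture recorded in~\cite{BrSurvey} is whether the coefficients of $W_P$ are always log-concave, or at least unimodal. We do not settle it. Theorem~\ref{thm:dense} does rule out a proof that confines the zeros to a sector around the negative axis, or to any other fixed proper closed subset of $\CC$.

Our proof is asymptotic and gives no useful bound on the size of the smallest graded counterexample. It would be interesting to find that example, and to decide whether width three is necessary. We do not know whether graded posets of width two always have real zeros. Nor do we know whether the zeros for naturally labeled posets of width two stay away from the positive axis.

Finally, the posets in Theorem~\ref{thm:laws} are not graded. For graded posets the distribution of descents is symmetric, so a skewed limit such as~\eqref{eq:deslaw} cannot occur. We ask whether the number of descents of a random linear extension of a graded poset is asymptotically normal whenever its variance tends to infinity.

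\end{document}
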